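\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\TT}{\mathscr{T}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{\bf Optimal Size-Degree Trade-Offs\\
for Sums-of-Squares and Positivstellensatz Proofs\\
with Extension Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atserias and Hakoniemi proved that a Sums-of-Squares (SOS) refutation with $s$ monomials of degree-$k$ constraints on $n$ Boolean variables can be replaced by one of degree $O(\sqrt{n\log s}+k)$. We extend this to refutations that introduce any number of new Boolean variables, each defined from the original ones by a decision tree of depth $a$. We show that the original constraints then have a refutation, without new variables, of degree $O((n^a\log s)^{1/(a+1)}+k)$. The same holds for Positivstellensatz refutations of product-width $w$, with $kw$ in place of $k$. The first term is optimal up to an absolute constant, for every $a$ and all $n^{30}\le s\le 2^n$. Consequently, linear degree lower bounds imply size lower bounds $2^{n^{\Omega(1)}}$ as long as $a$ is at most a small multiple of $\log n$, and they do not even rule out polynomial size at $a=\lfloor\log n\rfloor$. The main tool is a switching lemma in which the restriction has to be taken from an arbitrary prescribed downward closed family.
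\end{abstract}

\section{Introduction}

A Positivstellensatz (PS) refutation \cite{GV} certifies that polynomial constraints $q_j\ge0$ and $p_j=0$ have no common solution by means of an identity
\[
-1=\sum_J\sigma_J\prod_{j\in J}q_j+\sum_j t_jp_j ,
\]
where each $\sigma_J$ is a sum of squares. The largest $|J|$ that occurs is the product-width, and refutations of product-width at most one form the Sums-of-Squares (SOS) system. We consider these systems over Boolean variables, where each $x_i$ has a twin $\bar x_i$ that stands for its negation.

Most known lower bounds for these systems concern degree. The general way to turn them into lower bounds on the number of monomials is the theorem of Atserias and Hakoniemi \cite{AH}: if degree-$k$ constraints on $n$ pairs of variables have a refutation with $s$ monomials and product-width $w$, then they have one of degree $O(\sqrt{n\log s}+kw)$. It is the semialgebraic counterpart of the trade-offs for Resolution \cite{BW} and Polynomial Calculus (PC) \cite{CEI,IPS}. Hakoniemi \cite{Hak} later observed that it suffices to count distinct monomials.

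The number of monomials depends heavily on the variables in which a proof is written. If $y_{ij}$ abbreviates $x_ix_j$, then the statement that $x$ is an independent set of a given graph is a single monomial. With abbreviations for all functions of three variables, every 3-CNF formula is a single monomial. Such \emph{extension variables} change the degree by only a constant factor, and one would like size lower bounds to be equally robust. The theorem of \cite{AH} does not provide this. Applied to a proof with $N$ variables in all, it gives degree of order $\sqrt{N\log s}$. This is vacuous once $N$ is of order $n^2$, which is already the case for the variables $y_{ij}$.

In this paper we remove the dependence on $N$. Suppose that each extension variable is defined by a decision tree of depth at most $a$ in the original variables. For example, it may be any Boolean function of $a$ of them. We show that a refutation with $s$ monomials and product-width $w$ yields a refutation in the original variables, of product-width $w$ and degree
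\begin{equation}\label{eq:intro}
O\big(n^{a/(a+1)}(\log s)^{1/(a+1)}+kw\big).
\end{equation}
The implied constant is absolute. The case $a=1$ is the theorem of \cite{AH}, with worse constants. We also prove that the first term of \eqref{eq:intro} is optimal, again up to an absolute constant, for every $a$ and every $s$ between $n^{30}$ and $2^n$.

To our knowledge no trade-off of this kind was known for SOS or PS for any $a\ge2$. As for optimality, the best published example we know of is for $a=1$, where Potechin \cite{Pot} obtained polynomial size and degree $n^{1/4-\epsilon}$ from the Ordering Principle. There is related work on other choices of variables and other proof systems. Sokolov \cite{Sok} proved size lower bounds for SOS and PC over $\pm1$ variables. Impagliazzo, Mouli and Pitassi \cite{IMP} proved them for PC over finite fields with subquadratically many extension variables of small arity. Those results concern specific systems of constraints, and their variables need not take values in $\{0,1\}$, so they are incomparable with ours. Recently Pang \cite{Pang} derived size lower bounds for resolution over polynomials modulo a prime, and thereby for resolution over $a$-DNFs, from lower bounds on PC degree.

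The proofs of the classical trade-offs repeatedly fix a variable that occurs in many wide monomials. The pigeonhole argument that finds this variable is where $N$ enters. A natural substitute is the switching lemma for small restrictions of Segerlind, Buss and Impagliazzo \cite{SBI}, sharpened by Razborov \cite{Raz}. However, that lemma needs a sufficiently random restriction under which the constraints remain hard, and a bare degree lower bound does not supply one. It supplies a pseudo-expectation, and with it the downward closed family of partial assignments that have positive pseudo-probability. Our main tool is a switching lemma that holds relative to \emph{every} downward closed family. Its proof combines a potential function from the work of Campos and Samotij on hypergraph containers \cite{CS} with a weighted version of Razborov's encoding method (see \cite{Tha}). The encoding is also close in spirit to those in \cite{ALWZ,PP}.

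A second issue is that a PS refutation is one global identity. The switching lemma assigns a low-degree polynomial to each monomial, but this assignment is not a substitution, so it need not obviously preserve identities. We show that it does by checking the identity one variable at a time, as in the identity test of Raz and Shpilka \cite{RS}. For this we need to simplify all prefixes of all monomials, and our switching lemma does so at no extra cost.

The trade-off is proved in Section~\ref{sec:main}, with the proof of the switching lemma postponed to Section~\ref{sec:switch}. Optimality is proved in Section~\ref{sec:opt}. Section~\ref{sec:app} gives size lower bounds for Tseitin formulas, Knapsack and random CSPs in the presence of extension variables, an exponential separation between depths $a$ and $a+1$, and the analogues of \eqref{eq:intro} for PC and for resolution over $a$-DNFs.

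\section{Preliminaries}

Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. Throughout, $n,a\ge1$ and $s\ge2$ are integers, and
\[
\Delta=\Delta_a(n,s)=(n^a\log s)^{1/(a+1)}.
\]
We will use that
\begin{equation}\label{eq:delta}
(\Delta/n)^a=(\log s)/\Delta,\qquad \Delta\ge1,\qquad \min\{a,n\}\le2\Delta .
\end{equation}
For the last inequality put $b=\min\{a,n\}$ and note that $\Delta\ge b^{b/(b+1)}\ge b/2$.

\subsection{Polynomials, terms and trees}

Let $V=\{x_1,\bar x_1,\dots,x_n,\bar x_n\}$ be the set of \emph{literals}. For a field $\F$, let $\F[x]$ be the polynomial ring in these $2n$ variables and $\F[x]_d$ its subspace of polynomials of degree at most $d$. The Boolean axioms are $x_i^2-x_i$, $\bar x_i^2-\bar x_i$ and $x_i+\bar x_i-1$. They generate the ideal $I_n$ of polynomials that vanish on the cube $\{0,1\}^n$, where $\bar x_i$ is evaluated as $1-x_i$. The symbol $\equiv$ denotes congruence modulo the Boolean axioms of all the variables in use.

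A \emph{term} is a set $T\subseteq V$, and $x_T$ is the product of its elements. It is \emph{consistent} if it does not contain a literal together with its twin. An \emph{$a$-DNF} is a finite sequence of terms of size at most $a$, and a \emph{prefix} of it is an initial segment.

Decision trees query the variables $x_1,\dots,x_n$, each at most once on a branch, and have leaves labelled $0$ or $1$. We identify a branch with the set of literals that are true along it. A set of literals \emph{contradicts} a term if it contains the twin of one of the term's literals. A tree \emph{decides} a DNF $G$ if every $1$-branch includes a term of $G$ and every $0$-branch contradicts all terms of $G$.

\subsection{Positivstellensatz proofs and pseudo-expectations}

Let $Q$ be a finite system of inequalities $q_j\ge0$ and equations $p_j=0$ over $\R[x]$, and write $q_J=\prod_{j\in J}q_j$. We use the definitions of \cite{AH}. A \emph{PS proof} of $f\ge0$ from $Q$ is a congruence
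\begin{equation}\label{eq:ps}
f\equiv\sum_J\sum_i r_{J,i}^2\,q_J+\sum_jt_jp_j ,
\end{equation}
where $J=\emptyset$ is allowed. It is a \emph{refutation} if $f=-1$. Its \emph{product-width} is the largest $|J|$ that occurs, and it is an \emph{SOS proof} if this is at most $1$. Its \emph{degree} is the largest of the numbers $\deg f$, $2\deg r_{J,i}+\sum_{j\in J}\deg q_j$ and $\deg t_j+\deg p_j$. The monomials of the $r_{J,i}$ and the $t_j$ are its \emph{explicit monomials}. Their number, with multiplicity, is its \emph{size}.

We need the following case of the Duality Theorem \cite[Theorem 2]{AH}, obtained by applying it to the zero polynomial.

\begin{lemma}[\cite{AH}]\label{lem:dual}
Let $d,w\ge1$ be integers. If $Q$ has no PS refutation of degree at most $2d$ and product-width at most $w$, then there is a linear map $E:\R[x]_{2d}\to\R$ such that $E(1)=1$, and $E(f)\ge0$ whenever $f\ge0$ has a PS proof from $Q$ of degree at most $2d$ and product-width at most $w$.
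\end{lemma}

Such an $E$ is a \emph{pseudo-expectation}. It vanishes on $I_n\cap\R[x]_{2d}$. Since it is non-negative on squares, it satisfies the Cauchy--Schwarz inequality $E(fg)^2\le E(f^2)E(g^2)$ for $f,g\in\R[x]_d$.

\subsection{Extension variables}

An \emph{extension of depth $a$} consists of any number of new pairs of twin variables $z_i,\bar z_i$, for $n<i\le N$, and a decision tree $\tau_i$ of depth at most $a$ for each pair. Let $f_i\in\F[x]$ be the sum of $x_T$ over the $1$-branches $T$ of $\tau_i$. The equations $z_i-f_i=0$ are the \emph{extension axioms}. An \emph{$a$-extended} refutation of $Q$ is a refutation, in the $N$ pairs of variables, of $Q$ together with the axioms of some extension of depth $a$. The extension axioms are treated like any other equations, so their multipliers count towards the size.

For $i\le n$ we put $z_i=f_i=x_i$ and $\bar z_i=\bar x_i$, and let $\tau_i$ be the tree that queries $x_i$ and outputs its value. The ring on all $N$ pairs is $\F[z]$. For $u\in\F[z]$, let $u^*\in\F[x]$ be the result of substituting $f_i$ for $z_i$ and $1-f_i$ for $\bar z_i$, for all $i>n$.

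\subsection{On the choice of definition}

Two features of this definition are needed for any trade-off to hold. First, the multipliers of the extension axioms must be counted. Suppose that an unsatisfiable 3-CNF is given by equations $C_j-1=0$, where the polynomial $C_j$ is the truth value of the $j$-th clause, and let $y_j$ abbreviate $C_j$. Then $\sum_jy_1\cdots y_{j-1}(C_j-1)$ equals $-1$ modulo the Boolean and extension axioms. If both kinds were free, every unsatisfiable 3-CNF would have a refutation of linear size. Second, the new variables cannot be allowed to take arbitrary values. With the variables $1-2x_i$ the Tseitin formulas have refutations of polynomial size (see \cite{Sok}), although they require linear degree.

\section{Size-Degree Trade-Off}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Q$ be a system of constraints of degree at most $k$ on $n$ pairs of twin variables, and let $a,w\ge1$ and $s\ge2$ be integers. If $Q$ has an $a$-extended PS refutation of size at most $s$ and product-width at most $w$, then $Q$ has a PS refutation without extension variables, of product-width at most $w$ and degree at most
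\[
282\,(n^a\log s)^{1/(a+1)}+2kw .
\]
\end{theorem}

The proof uses only that there are at most $s$ \emph{distinct} explicit monomials. Solving for $s$ gives a criterion for size lower bounds.

\begin{corollary}\label{cor:crit}
In the situation of Theorem~\ref{thm:main}, suppose that every PS refutation of $Q$ of product-width at most $w$ has degree at least $d$, where $d\ge2kw$. Then
\[
\log s\ \ge\ n\Big(\frac{d-2kw}{282\,n}\Big)^{a+1}.
\]
\end{corollary}

\subsection{Switching inside a downward closed family}

Let $\HH$ be a non-empty family of subsets of $V$ that is closed under taking subsets. For $\alpha\in\HH$, call a term $T$ \emph{live} at $\alpha$ if $\alpha\cup T\in\HH$. For a DNF $F$, let $F|\alpha$ be the DNF that lists $T\setminus\alpha$ for the terms $T$ of $F$ that are live at $\alpha$. If $\HH$ consists of all consistent sets, this is the usual restriction of $F$ by $\alpha$.

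\begin{theorem}\label{thm:switch}
For every such family $\HH$ and every collection of at most $s$ many $a$-DNFs, there is $\alpha\in\HH$ with $|\alpha|\le96\Delta$ such that, for every prefix $F$ of every DNF in the collection, $F|\alpha$ is decided by a tree of depth at most $9\Delta$.
\end{theorem}

The lengths of the DNFs play no role in this statement. The proof is in Section~\ref{sec:switch}.

\subsection{Replacing monomials}

A \emph{pseudo-ideal of degree $d$} is a subspace $\NN$ of $\F[x]_d$ that contains $I_n\cap\F[x]_d$, and contains $fg$ whenever $f\in\NN$ and $\deg f+\deg g\le d$. It is enough to check the last condition when $g$ is a literal. The pseudo-ideal is \emph{proper} if $1\notin\NN$. The next observation underlies Berkholz's simulation of PC by SOS \cite{Ber}.

\begin{lemma}\label{lem:kernel}
If $E$ is as in Lemma~\ref{lem:dual}, then $\NN=\{f\in\R[x]_d:E(f^2)=0\}$ is a proper pseudo-ideal of degree $d$.
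\end{lemma}

\begin{proof}
It is a subspace by Cauchy--Schwarz. It contains $I_n\cap\R[x]_d$, and it does not contain $1$. Let $f\in\NN$ have degree less than $d$ and let $v\in V$. Since $f^2\equiv(vf)^2+((1-v)f)^2$, we have $0\le E((vf)^2)\le E(f^2)=0$.
\end{proof}

For an integer $K\ge0$, call a monomial \emph{$K$-small} if it is a single variable of $\F[z]$, or a monomial of $\F[x]$ of degree at most $K+9\Delta$. By \eqref{eq:delta}, all monomials of the extension axioms are $K$-small.

\begin{lemma}\label{lem:replace}
Fix an extension of depth $a$, a set $\MM$ of at most $s$ monomials of $\F[z]$, and a proper pseudo-ideal $\NN$ of degree $d=\lfloor141\Delta\rfloor+K$. There are a set $\alpha\subseteq V$ with $|\alpha|\le96\Delta$ and $x_\alpha\notin\NN$, and polynomials $P_m\in\F[x]$ of degree at most $9\Delta$ for $m\in\MM\cup\{1\}$, with $P_1=1$, such that
\[
\sum_\nu c_\nu\,m_\nu m'_\nu u_\nu\equiv0
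\quad\text{implies}\quad
x_\alpha\sum_\nu c_\nu\,P_{m_\nu}P_{m'_\nu}u_\nu^*\in\NN
\]
for every finite sum in which $c_\nu\in\F$, $m_\nu,m'_\nu\in\MM\cup\{1\}$, and $u_\nu$ is $K$-small.
\end{lemma}

\begin{proof}
Put $h=\lfloor9\Delta\rfloor$. By \eqref{eq:delta}, every branch of every $\tau_i$ has at most $h$ literals. Let
\[
\HH=\{\beta\subseteq V:\ |\beta|\le d\text{ and }x_\beta\notin\NN\}.
\]
Since $\NN$ is a proper pseudo-ideal, $\HH$ contains $\emptyset$, is closed under subsets, and consists of consistent sets.

For a monomial $m$ and $i\in[N]$, let $m_{[i]}$ be the factor of $m$ in the variables $z_i,\bar z_i$. For $\epsilon\in\{0,1\}$, let $m_{[i]}(\epsilon)\in\{0,1\}$ be its value at $z_i=\epsilon$, $\bar z_i=1-\epsilon$. Define
\[
g_{m,i}=m_{[i]}(1)\,f_i+m_{[i]}(0)\,(1-f_i).
\]
This is one of $0$, $1$, $f_i$ and $1-f_i$. We have $g_{m,i}\equiv(m_{[i]})^*$, and so $g_{mm',i}\equiv g_{m,i}\,g_{m',i}$. Let $\TT_{m,i}$ be the set of branches of $\tau_i$ whose label $\epsilon$ satisfies $m_{[i]}(\epsilon)=0$. Then
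\begin{equation}\label{eq:g}
g_{m,i}\equiv1-\sum_{T\in\TT_{m,i}}x_T .
\end{equation}
Let $F_{m,N}$ be the $a$-DNF that lists $\TT_{m,1},\dots,\TT_{m,N}$ in this order, and let $F_{m,i}$ be its prefix that lists the first $i$ of these sets. Apply Theorem~\ref{thm:switch} to $\HH$ and the $F_{m,N}$ with $m\in\MM$ to get $\alpha$. For $m\in\MM\cup\{1\}$ and $0\le i\le N$, let $P_{m,i}$ be the multilinear polynomial in $x_1,\dots,x_n$ such that
\[
P_{m,i}\equiv\prod_{T\in F_{m,i}|\alpha}(1-x_T).
\]
Empty products give $P_{m,0}=P_{1,i}=1$. For $m\in\MM$, the function $P_{m,i}$ is computed by a tree of depth at most $h$, so $\deg P_{m,i}\le h$. We set $P_m=P_{m,N}$.

For polynomials $f,g$ of degree at most $5h+K$, write $f\sim g$ if $x_\alpha(f-g)\in\NN$. Note that $|\alpha|+5h+K\le d$. Hence $\sim$ is an equivalence relation that is implied by $\equiv$ and respects linear combinations. Also, both sides of $f\sim g$ may be multiplied by a polynomial, provided their degrees remain at most $5h+K$.

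We first show that
\begin{equation}\label{eq:step}
P_{m,i}\sim P_{m,i-1}\,g_{m,i}.
\end{equation}
Let $T\in\TT_{m,i}$. If $T$ is not live at $\alpha$, then $x_{\alpha\cup T}\in\NN$ because $|\alpha\cup T|\le d$, and so $x_T\sim0$. If it is live, we use $x_T\sim x_{T\setminus\alpha}$. Two distinct live branches $T,T'$ of $\tau_i$ contain opposite literals. Neither literal is in $\alpha$, since $\alpha\cup T$ and $\alpha\cup T'$ are consistent. Hence $x_{T\setminus\alpha}\,x_{T'\setminus\alpha}\equiv0$, and therefore
\[
P_{m,i}\equiv P_{m,i-1}\Big(1-\sum_{T\in\TT_{m,i}\text{ live}}x_{T\setminus\alpha}\Big).
\]
Together with \eqref{eq:g} this gives \eqref{eq:step}.

Now fix the monomials $m_\nu,m'_\nu,u_\nu$, and put
\[
M_\nu=m_\nu m'_\nu u_\nu,\qquad
R_{\nu,i}=P_{m_\nu,i}\,P_{m'_\nu,i}\prod_{l\le i}g_{u_\nu,l}.
\]
Since $u_\nu$ is $K$-small, the last product has degree at most $h+K$. Thus $\deg R_{\nu,i}\le3h+K$. Two applications of \eqref{eq:step}, in which no degree exceeds $5h+K$, give
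\begin{equation}\label{eq:step2}
R_{\nu,i}\sim R_{\nu,i-1}\,g_{m_\nu,i}\,g_{m'_\nu,i}\,g_{u_\nu,i}\equiv R_{\nu,i-1}\,g_{M_\nu,i}.
\end{equation}
We claim that for $0\le i\le N$ and \emph{every} choice of coefficients $c_\nu$,
\[
\sum_\nu c_\nu\prod_{l\le i}(M_\nu)_{[l]}\equiv0
\quad\text{implies}\quad
\sum_\nu c_\nu R_{\nu,i}\sim0 .
\]
For $i=0$ both sums equal $\sum_\nu c_\nu$. For $i\ge1$ and $\epsilon\in\{0,1\}$, put $c_\nu^\epsilon=c_\nu\,(M_\nu)_{[i]}(\epsilon)$. Substituting $z_i=\epsilon$ and $\bar z_i=1-\epsilon$ in the hypothesis shows that the coefficients $c_\nu^\epsilon$ satisfy the hypothesis for $i-1$. By \eqref{eq:step2} and induction,
\[
\sum_\nu c_\nu R_{\nu,i}\ \sim\ f_i\sum_\nu c^1_\nu R_{\nu,i-1}+(1-f_i)\sum_\nu c^0_\nu R_{\nu,i-1}\ \sim\ 0,
\]
where all degrees are at most $4h+K$. This proves the claim. The case $i=N$ is the lemma, because $R_{\nu,N}\equiv P_{m_\nu}P_{m'_\nu}u_\nu^*$.
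\end{proof}

\subsection{Proof of the trade-off}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=kw$ and $d=\lfloor141\Delta\rfloor+K$. Suppose that $Q$ has no refutation of degree at most $2d$ and product-width at most $w$. Take $E$ from Lemma~\ref{lem:dual} and $\NN$ from Lemma~\ref{lem:kernel}. Write the extended refutation as
\begin{equation}\label{eq:ref}
1+\sum_J\sum_ir_{J,i}^2\,q_J+\sum_jt_jp_j+\sum_{i>n}v_i\,(z_i-f_i)\equiv0,
\end{equation}
and apply Lemma~\ref{lem:replace} to its set $\MM$ of explicit monomials. For a linear combination $r$ of monomials from $\MM$, let $\tilde r$ be the result of replacing each $m$ by $P_m$.

All monomials of $q_J$, $p_j$ and $z_i-f_i$ are $K$-small. So if we multiply out \eqref{eq:ref} without collecting terms, we get a sum of the form required by Lemma~\ref{lem:replace}. Since $(z_i-f_i)^*=0$, the lemma gives $x_\alpha(1+G)\in\NN$, where
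\[
G=\sum_J\sum_i\tilde r_{J,i}^{\,2}\,q_J+\sum_j\tilde t_jp_j .
\]
Cauchy--Schwarz applied to $x_\alpha$ and $x_\alpha(1+G)$ yields
\[
E(x_\alpha^2)+E(x_\alpha^2G)=0.
\]
The first summand is positive because $x_\alpha\notin\NN$. The second is non-negative, because $x_\alpha^2G$ is the right-hand side of a PS proof from $Q$ of product-width at most $w$ and degree at most $192\Delta+18\Delta+kw\le2d$. This is a contradiction. Finally, $2d\le282\Delta+2kw$.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section we show that the first term of the bound in Theorem~\ref{thm:main} has the right order in $n$, $s$ and $a$ simultaneously.

\begin{theorem}\label{thm:opt}
Let $a\ge1$, $n\ge2$ and $n^{30}\le s\le2^n$. There is a system $Q$ of at most $s$ inequalities of degree at most $\min\{a,\log n\}$ on $n$ pairs of twin variables such that:
\begin{enumerate}\itemsep=0pt
\item[(i)] $Q$ has an $a$-extended SOS refutation of size at most $s$;
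\item[(ii)] every PS refutation of $Q$ without extension variables, of any product-width, has degree greater than $(n^a\log s)^{1/(a+1)}/128$.
\end{enumerate}
\end{theorem}

Note that $\log s\le\Delta\le n$. We assume $a\le\log n$ and prove (ii) with $64$ in place of $128$. For $a>\log n$ we can then use the system for $a'=\lfloor\log n\rfloor$, because $\Delta_{a'}\ge n^{1-1/(a'+1)}\ge n/2\ge\Delta_a/2$.

The system expresses wide disjunctions of terms by inequalities $\sum_Tx_T\ge\eta$ with a very small $\eta>0$. A proof with wide monomials can use such an inequality as a disjunction, while a proof of low degree gains almost nothing from it. Small right-hand sides of this kind are familiar from lower bounds for Min-Knapsack \cite{KLM}.

\subsection{The constraints}

Put
\[
r=\Big\lfloor\frac{\log s}{8a}\Big\rfloor,\qquad
c=\Big\lfloor\frac{\Delta}{4ar}\Big\rfloor,\qquad
t=\Big\lfloor\frac{\Delta}{64}\Big\rfloor .
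\]
Since $\Delta\ge\log s\ge30a$, the first two fractions are at least $1$, so rounding loses at most a factor of $2$. Hence
\begin{equation}\label{eq:par}
\Delta/8\le arc\le n/4,\qquad c\le4\Delta/\log s,\qquad 16^r\le\sqrt s .
\end{equation}
Let $\Omega$ be the set of points of $\{0,1\}^n$ with at most $t$ ones. In this section, for $T\subseteq[n]$ we write $x_T=\prod_{i\in T}x_i$.

A \emph{block} is a sequence of $2rc$ pairwise disjoint subsets of $[n]$ of size $2a$, called \emph{cells}. It is divided into $2r$ consecutive \emph{groups} of $c$ cells. The \emph{edges} of a group are the $a$-element subsets of its cells. A block has at most $2rc\,4^a\le n^3$ edges. A set that meets all $a$-element subsets of a cell contains more than $a$ elements of that cell. As $arc>t$, we obtain:
\begin{equation}\label{eq:cover}
\text{no set of size at most $t$ meets all edges of $r$ groups of a block.}
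\end{equation}

Fix $x\in\Omega$. In a uniformly random block, each edge is a uniformly random $a$-element set. By \eqref{eq:delta} and \eqref{eq:par}, the expected number of edges $T$ with $x_T=1$ is at most
\[
2rc\,4^a(t/n)^a\le2rc\,16^{-a}(\log s)/\Delta\le r/2 .
\]
Choose $L=2n^7$ blocks independently. Let $Y_{\ell,u}$ be the sum of $x_T$ over the edges $T$ of group $u$ of block $\ell$, and let $Y=\sum_{\ell,u}Y_{\ell,u}$. By Hoeffding's inequality,
\[
\Pr[Y(x)\ge rL]\le\exp(-r^2L/(2n^6))<2^{-n}.
\]
So we can fix the blocks in such a way that $Y\le rL-1$ on all of $\Omega$. With $\eta=(324\,rL)^{-n}$, the system $Q$ is
\begin{align*}
q_0&:=rL-\tfrac12-Y\ge0,\\
q_{\ell,S}&:=\sum_{u\in S}Y_{\ell,u}-\eta\ge0
\qquad\text{for $\ell\in[L]$ and $S\subseteq[2r]$ with $|S|>r$.}
\end{align*}
It has at most $L4^r+1\le s$ inequalities, each of degree exactly $a$.

\subsection{The short refutation}

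\begin{proof}[Proof of Theorem~\ref{thm:opt}(i)]
For each edge $T$ introduce a variable $y_T$ with axiom $y_T-x_T=0$. A prime on a polynomial will indicate that each $x_T$ has been replaced by $y_T$. If $T_1,T_2,\dots$ are the edges of group $u$ of block $\ell$, put
\[
A_{\ell,u}=\prod_i\bar y_{T_i},\qquad
\sigma_{\ell,u}=\sum_i\big(y_{T_i}-y_{T_i}\bar y_{T_1}\cdots\bar y_{T_{i-1}}\big)^2 .
\]
On Boolean points $\sigma_{\ell,u}$ counts the true variables $y_{T_i}$ other than the first. Thus $Y'_{\ell,u}\equiv\sigma_{\ell,u}+1-A_{\ell,u}$. For $S\subseteq[2r]$, the polynomial
\[
\chi_{\ell,S}=\prod_{u\in S}A_{\ell,u}\prod_{u\notin S}(1-A_{\ell,u})
\]
has at most $4^r$ monomials. It is the indicator of the event that $S$ is exactly the set of groups $u$ with $Y'_{\ell,u}=0$. Hence
\[
\sum_u(1-A_{\ell,u})-r\equiv\sum_S(r-|S|)\chi_{\ell,S}^2,
\qquad
\chi_{\ell,S}^2\,q'_{\ell,S}\equiv-\eta\,\chi_{\ell,S}^2\quad\text{for }|S|>r .
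\]
Summing over $\ell$ and using $-\frac12=q_0'+Y'-rL$, we get
\[
-\tfrac12\equiv q_0'+\sum_{\ell,u}\sigma_{\ell,u}
+\sum_\ell\sum_{|S|\le r}(r-|S|)\chi_{\ell,S}^2
+\sum_\ell\sum_{|S|>r}\frac{|S|-r}{\eta}\,\chi_{\ell,S}^2\,q'_{\ell,S}.
\]
Each $q'$ is the corresponding $q$ plus a linear combination of extension axioms. In the resulting multipliers of these axioms we write $\chi_{\ell,S}$ in place of $\chi_{\ell,S}^2$. After multiplication by $2$ this is an $a$-extended SOS refutation. The squares contribute at most $1+2Ln^3+L16^r$ explicit monomials, and the extension axioms at most $Ln^3(1+16^r)$. The total is at most $6Ln^316^r\le12n^{10}\sqrt s\le s$.
\end{proof}

\subsection{The degree lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(ii)]
We show that
\begin{equation}\label{eq:pos}
\sum_{x\in\Omega}f(x)^2q_J(x)\ge0
\end{equation}
for every polynomial $f$ and set $J$ of constraints with $2\deg f+a|J|\le t$. Summing a refutation of degree at most $t$ over $\Omega$ would then give $-|\Omega|\ge0$. So every refutation has degree at least $t+1>\Delta/64$.

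Call $x\in\Omega$ \emph{good} if $\sum_{u\in S}Y_{\ell,u}(x)\ge1$ for every constraint $q_{\ell,S}$ in $J$. At a good point each factor of $q_J$ is at least $1/2$, so $q_J\ge2^{-n}$. At any other point of $\Omega$, some factor equals $-\eta$ and all factors have absolute value at most $rL$, so $|q_J|\le\eta(rL)^n$.

Let $I\subseteq[n]$ have size at most $t$. By \eqref{eq:cover}, each $q_{\ell,S}$ in $J$ involves an edge disjoint from $I$. Choose one such edge for each, and let $U_I$ be their union. Then $U_I\cap I=\emptyset$ and $|U_I|\le a|J|$. Let $C_I$ be the subcube of points that equal $1$ on $U_I$. Every point of $C_I$ with at most $\deg f$ ones outside $U_I$ is good. In particular good points exist. Let $\mu$ be the maximum of $|f|$ over them.

Write the restriction of $f$ to $C_I$ as a multilinear polynomial in the $x_i$ with $i\notin U_I$. By M\"obius inversion, the coefficient of $x_A$, where $|A|\le\deg f$, is a signed sum of the values of $f$ at $2^{|A|}$ good points. Hence $|f|\le\sum_A2^{|A|}\mu\le3^n\mu$ on $C_I$.

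Next write $f\equiv\sum_I\hat f_I\prod_{i\in I}\bar x_i$, where $|I|\le\deg f\le t$. The coefficient $\hat f_I$ is a signed sum of the values of $f$ at the $2^{|I|}$ points that equal $1$ outside $I$. These points lie in $C_I$, so $|\hat f_I|\le2^{|I|}3^n\mu$. Therefore $|f|\le9^n\mu$ on the whole cube, and the sum in \eqref{eq:pos} is at least
\[
\mu^2\big(2^{-n}-2^n\,81^n\,\eta\,(rL)^n\big)=0.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Size lower bounds with extension variables}

The following systems of constant-degree equations in $n$ variables, in the encodings of \cite[Section 4]{AH}, require SOS degree $\Omega(n)$:
\begin{itemize}\itemsep=0pt
\item unsatisfiable Tseitin formulas on constant-degree expanders \cite{GriPar};
\item the Knapsack equation $2x_1+\dots+2x_n=n$ for odd $n$ \cite{GriKnap};
\item asymptotically almost surely, random 3-XOR and 3-SAT instances of sufficiently large constant density \cite{GriPar,Sch}.
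\end{itemize}
Corollary~\ref{cor:crit} gives the following.

\begin{corollary}\label{cor:lb}
For each of these families there is $\epsilon>0$ such that, for all large $n$ and all $1\le a\le\epsilon\log n$, every $a$-extended SOS refutation has size at least $2^{\epsilon^{a+1}n}\ge2^{\sqrt n}$. For the random families this holds asymptotically almost surely.
\end{corollary}

For constant $a$ the bound is $2^{\Omega(n)}$, which is optimal up to the constant in the exponent. The logarithmic range of $a$ is the most that a degree criterion can give. Indeed, Theorem~\ref{thm:opt} with $a=\lfloor\log n\rfloor$ and $s=n^{30}$ provides systems that require linear degree and have $a$-extended refutations of polynomial size.

Theorems~\ref{thm:main} and~\ref{thm:opt} also show that one more level of depth can shorten refutations exponentially.

\begin{corollary}
For every fixed $a\ge1$ and all large $n$ there is a system of $n^{O(1)}$ inequalities of degree $a+1$ on $n$ pairs of twin variables that has an $(a+1)$-extended SOS refutation of size $n^{O(1)}$, and whose $a$-extended SOS refutations have size $2^{\Omega(n^{1/(a+2)})}$.
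\end{corollary}

\begin{proof}
The system of Theorem~\ref{thm:opt} for $a+1$ and $s=n^{30}$ requires degree $\Omega(n^{(a+1)/(a+2)})$. Apply Corollary~\ref{cor:crit}, and note that $(a+1)^2/(a+2)-a=1/(a+2)$.
\end{proof}

\subsection{Polynomial Calculus and resolution over DNFs}

A PC refutation over $\F$ derives $1$ from the given equations and the Boolean axioms by linear combinations and multiplication by variables. We allow twin variables. A $\mathrm{Res}(a)$ refutation \cite{Kra,SBI} of a CNF is a sequence of $a$-DNFs that ends with the empty one. Each line is an initial clause, an axiom $x_i\vee\bar x_i$, or follows from at most two earlier lines by weakening, cut, or introduction or elimination of a conjunction. We use only the following property of these rules: a consistent set of literals that includes a term of each premise includes a term of the conclusion.

\begin{theorem}\label{thm:other}
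The following hold for systems and formulas on $n$ variables.
\begin{enumerate}\itemsep=0pt
\item[(i)] If a system of equations of degree at most $k$ over any field has an $a$-extended PC refutation with at most $s$ distinct monomials, then it has a PC refutation without extension variables of degree at most $141\Delta+k$.
\item[(ii)] If a $k$-CNF has a $\mathrm{Res}(a)$ refutation with at most $s$ lines, then it has a Resolution refutation of width at most $123\Delta+k$.
\end{enumerate}
\end{theorem}

Part (ii) yields size lower bounds from Resolution width, whereas \cite[Corollary 7.5]{Pang} starts from a lower bound on PC degree.

\begin{proof}
(i) Let $d=\lfloor141\Delta\rfloor+k$. The polynomials derivable in degree at most $d$ form a pseudo-ideal $\NN$, since reduction modulo the Boolean axioms does not raise the degree. Suppose that $\NN$ is proper. Apply Lemma~\ref{lem:replace} with $K=k$ to the monomials of the refutation, and define $\tilde f$ as before. We show by induction that $x_\alpha\tilde f\in\NN$ for every line $f$.

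If $f$ is a Boolean axiom, apply the lemma to $f\equiv0$. If $f$ is a given equation or an extension axiom, apply it to $f-f\equiv0$, reading the monomials of the second copy as $K$-small. This gives $x_\alpha(\tilde f-f^*)\in\NN$, and $x_\alpha f^*\in\NN$ because $f^*$ is a given equation or $0$. Linear combinations are immediate. If a line $g=vf$ is obtained by multiplying $f$ by a variable $v$, the lemma gives $x_\alpha(\tilde g-\tilde fv^*)\in\NN$, and $x_\alpha\tilde fv^*\in\NN$ by induction. The last line now yields $x_\alpha\in\NN$, a contradiction.

(ii) Let $d=\lfloor123\Delta\rfloor+k$, and suppose that there is no refutation of width at most $d$. As in \cite{AD}, let $\HH$ be the family of consistent sets of at most $d$ literals that falsify no clause derivable in width at most $d$. It contains $\emptyset$ and is closed under subsets. A member $\beta$ of size less than $d$ can be extended within $\HH$ to any further variable, since otherwise one resolution step would derive a clause falsified by $\beta$.

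Apply Theorem~\ref{thm:switch} to the lines of the refutation, and fix a tree of depth at most $9\Delta$ deciding $F|\alpha$ for each line $F$. Call $F$ \emph{bad} if its tree has a $0$-branch $\beta$ with $\alpha\cup\beta\in\HH$. The last line is bad. Let $F$ be the first bad line, with branch $\beta$. No member of $\HH$ that extends $\alpha\cup\beta$ includes a term of $F$, because such a term would be live at $\alpha$ and hence contradicted by $\beta$.

If $F$ is an initial clause or an axiom, extend $\alpha\cup\beta$ within $\HH$ to the variables of $F$. The result includes a term of $F$, which is impossible. Otherwise extend $\alpha\cup\beta$ within $\HH$ along the trees of the premises. This takes at most $96\Delta+27\Delta$ literals in all. The premises are not bad, so we follow $1$-branches. The result includes a term of each premise and hence a term of $F$, which is again impossible.
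\end{proof}

\section{The Switching Lemma}\label{sec:switch}

It remains to prove Theorem~\ref{thm:switch}. We choose $\alpha$ in two steps. First we sample a member $W$ of $\HH$, and then we enlarge it until it is stable in a sense defined below. Stability implies that many live terms can be added simultaneously. An encoding argument turns this into an exponentially small bound on the probability of failure.

Fix $\HH$ and a real $0<\rho\le1/2$. Let $V_\rho$ be a random subset of $V$ that contains each literal independently with probability $\rho$, and define
\[
\Phi(\alpha)=\Pr[\alpha\cup V_\rho\in\HH].
\]
The function $\Phi$ is non-increasing under inclusion, and it is positive exactly on $\HH$. For $\alpha\in\HH$, let $R_\alpha$ be $V_\rho$ conditioned on $\alpha\cup V_\rho\in\HH$. For every $T\subseteq V$,
\begin{equation}\label{eq:occ}
\Pr[T\subseteq R_\alpha]=\rho^{|T|}\,\frac{\Phi(\alpha\cup T)}{\Phi(\alpha)}\le\rho^{|T|},
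\end{equation}
and this probability is $0$ unless $T$ is live at $\alpha$.

\subsection{Stable sets}

Call $\alpha\in\HH$ \emph{stable} if $\Phi(\alpha\cup T)\ge2^{-|T|}\Phi(\alpha)$ for every $T$ that is live at $\alpha$. The next lemma is a simple form of the fingerprint construction of Campos and Samotij \cite{CS}.

\begin{lemma}\label{lem:stable}
Every $W\in\HH$ is contained in a stable set $\alpha(W)$ of size at most $|W|+4\rho n$.
\end{lemma}

\begin{proof}
Among the members of $\HH$ that contain $W$, let $\alpha$ minimize $2^{|\alpha|}\Phi(\alpha)$. It is stable by minimality. Since $1-\rho\ge4^{-\rho}$ for $\rho\le1/2$, we have $\Phi(\alpha)\ge\Pr[V_\rho=\emptyset]\ge2^{-4\rho n}$. Thus $2^{|\alpha|-4\rho n}\le2^{|W|}\Phi(W)\le2^{|W|}$.
\end{proof}

We fix one such $\alpha(W)$ for each $W$. Given terms $T_1,\dots,T_b$ and $J\subseteq[b]$, write $T_J=\bigcup_{i\in J}T_i$.

\begin{lemma}\label{lem:many}
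Let $\alpha$ be stable, and let $T_1,\dots,T_b$ be terms of size at most $a$ that are live at $\alpha$. Let $j$ be an integer with $1\le j\le b(\rho/2)^a$. Then
\[
\sum_{|J|=j,\ T_J\text{ live at }\alpha}\rho^{|T_J|}\ \ge\ \Big(\frac{b(\rho/2)^a}{j}\Big)^j .
\]
\end{lemma}

\begin{proof}
Let $X$ be the number of $i\in[b]$ with $T_i\subseteq R_\alpha$. By \eqref{eq:occ} and stability, $\mu:=\mathbb{E}X\ge b(\rho/2)^a\ge j$. By \eqref{eq:occ} again, the sum in the statement is at least
\[
\sum_{|J|=j}\Pr[T_J\subseteq R_\alpha]=\mathbb{E}\binom Xj .
\]
The function that equals $\binom yj$ for real $y\ge j-1$, and $0$ for smaller $y$, is convex. By Jensen's inequality, $\mathbb{E}\binom Xj\ge\binom\mu j\ge(\mu/j)^j$.
\end{proof}

\subsection{The encoding}

Let $F$ be an $a$-DNF and let $\alpha\in\HH$. A \emph{$b$-witness} for $F$ at $\alpha$ consists of a prefix $F'$ of $F$, a set $\gamma$ with $\alpha\subseteq\gamma\subseteq V$, and terms $T_1,\dots,T_b$ of $F'$, such that:
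\begin{enumerate}\itemsep=0pt
\item[(W1)] $\gamma$ includes no term of $F'$ that is live at $\alpha$;
\item[(W2)] each $T_i$ is live at $\alpha$, and the sets $T_i\setminus\gamma$ are pairwise disjoint.
\end{enumerate}
Let $\pi$ be the distribution of $R_\emptyset$. It gives each $W\in\HH$ a probability proportional to $(\rho/(1-\rho))^{|W|}$.

\begin{lemma}\label{lem:encode}
Let $j\ge1$ and $b\ge8j(6/\rho)^a$ be integers, and let $F$ be an $a$-DNF. Let $B$ be the set of $W\in\HH$ such that $F$ has a $b$-witness at $\alpha(W)$. Then $\pi(B)\le8^{-j}$.
\end{lemma}

\begin{proof}
For each $W\in B$ fix a witness $(F',\gamma,T_1,\dots,T_b)$ at $\alpha=\alpha(W)$, and put $Y_i=T_i\setminus\gamma$. Call a pair $(W,J)$ \emph{admissible} if $W\in B$, $J\subseteq[b]$, $|J|=j$, and $T_J$ is live at $\alpha$. We construct an injection from admissible pairs to pairs $(U,\omega)$ with $U\in\HH$ and $\omega\in\{0,1,2\}^{aj}$, such that $W\subseteq U\subseteq W\cup T_J$.

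\emph{Encoding.} Start with $J_1=J$. For $r=1,2,\dots$, as long as $J_r\ne\emptyset$, put
\[
U_r=W\cup(T_J\cap\gamma)\cup\bigcup_{i\in J_r}Y_i .
\]
This set includes the term $T_i$ of $F'$ for each $i\in J_r$. Let $S_r$ be the first term of $F$ that is included in $U_r$. It belongs to $F'$, because $F'$ is a prefix. It is live at $\alpha$, because $S_r\subseteq\alpha\cup T_J\in\HH$. By (W1) it is not included in $\gamma$, so it meets $Y_i$ for some $i\in J_r$. Put
\[
J_{r+1}=\{i\in J_r:Y_i\cap S_r=\emptyset\}.
\]
The process stops after $\ell\le j$ steps. Since $S_r\setminus\gamma$ is included in the union of the $Y_i$ with $i\in J_r\setminus J_{r+1}$, the sets $S_r\setminus\gamma$ are pairwise disjoint. Define
\[
U=W\cup S_1\cup\dots\cup S_\ell .
\]
Then $U\subseteq W\cup T_J$, so $U\in\HH$.

Fix an order on $V$. The string $\omega$ consists of $j$ words of length $a$. For $r\le\ell$, the $r$-th word marks the elements of $S_r$, in order, with $0$, $1$ or $2$ according to whether they lie in $W$, in $\gamma\setminus W$, or outside $\gamma$. All remaining positions of $\omega$ are $0$.

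\emph{Decoding.} Suppose we are given $U$ and $\omega$. The number of words that contain a $2$ is $\ell$. Assume that we have found $S_1,\dots,S_{r-1}$ for some $r\le\ell$. From $\omega$ we know the sets $S_1\setminus\gamma,\dots,S_{r-1}\setminus\gamma$. Removing them from $U$ leaves
\[
U'=(U\cap\gamma)\cup\bigcup_{r'\ge r}(S_{r'}\setminus\gamma).
\]
We have $S_r\subseteq U'\subseteq U_r$. Hence $S_r$ is the first term of $F$ included in $U'$, and we can find it without knowing $F'$ or $\gamma$. Once all the $S_r$ are known, we obtain $W$ by removing from $U$ the elements marked $1$ or $2$. The set $W$ determines the witness, and then $J=\{i\in[b]:Y_i\cap U\ne\emptyset\}$. So the map is injective.

\emph{Counting.} If $(W,J)$ is mapped to $(U,\omega)$, then
\[
\pi(U)=\Big(\frac{\rho}{1-\rho}\Big)^{|U\setminus W|}\pi(W)\ge\rho^{|T_J|}\pi(W).
\]
Also $b(\rho/2)^a/j\ge8\cdot3^a$. By Lemma~\ref{lem:many} and injectivity,
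\[
\pi(B)\,(8\cdot3^a)^j\le\sum_{(W,J)\text{ admissible}}\pi(W)\rho^{|T_J|}\le\sum_{(U,\omega)}\pi(U)=3^{aj}.\qedhere
\]
\end{proof}

\subsection{Building the trees}

The last step is the standard one of querying a maximal family of disjoint terms, as in \cite{SBI}.

\begin{lemma}\label{lem:tree}
If an $a$-DNF $F$ has no $b$-witness at $\alpha$, then for every prefix $F'$ of $F$ the DNF $F'|\alpha$ is decided by a tree of depth at most $a^2(b-1)$.
\end{lemma}

\begin{proof}
The tree proceeds in rounds. Let $\beta$ be the branch followed so far. If $\beta$ includes a term of $F'|\alpha$, output $1$. If it contradicts all of them, output $0$. Otherwise consider the non-empty sets $T\setminus\beta$, where $T$ ranges over the terms of $F'|\alpha$ that $\beta$ does not contradict. Choose a maximal pairwise disjoint family of these sets, and query all its variables.

The family has at most $b-1$ members, since otherwise we would have a $b$-witness with $\gamma=\alpha\cup\beta$. So a round makes at most $a(b-1)$ queries. By maximality, it queries a new variable of every term that was not yet contradicted. After $a$ rounds every term is included in the branch or contradicted by it, and the tree stops.
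\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Suppose first that $\Delta>n/24$. Let $\alpha$ be a maximal member of $\HH$. Then $|\alpha|\le2n\le96\Delta$. Every live term is included in $\alpha$, so trees of depth $0$ suffice.

Otherwise put $\rho=12\Delta/n\le1/2$, $j=\lfloor\log s\rfloor\ge1$ and $b=\lceil8j(6/\rho)^a\rceil$, and sample $W$ from $\pi$. By \eqref{eq:occ} we have $\mathbb{E}|W|\le2\rho n$, so $|W|\le4\rho n$ with probability at least $1/2$. Since $8^j\ge2^{j+2}>2s$, Lemma~\ref{lem:encode} shows that, with probability greater than $1/2$, no DNF in the collection has a $b$-witness at $\alpha(W)$. Fix a $W$ with both properties and let $\alpha=\alpha(W)$. By Lemma~\ref{lem:stable}, $|\alpha|\le8\rho n=96\Delta$. By \eqref{eq:delta}, $(6/\rho)^a=2^{-a}\Delta/\log s$. So the trees from Lemma~\ref{lem:tree} have depth at most
\[
a^2(b-1)\le8a^22^{-a}\Delta\le9\Delta.\qedhere
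\]
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:main} and~\ref{thm:opt} determine, up to an absolute constant, the SOS degree that is guaranteed by an $a$-extended refutation of size $s$ of low-degree constraints, for $n^{30}\le s\le2^n$. The systems in Theorem~\ref{thm:opt} are not CNF formulas, and they use a coefficient with $O(n\log n)$ bits. We do not know whether the exponent $a/(a+1)$ is attained by CNFs of bounded width when $a\ge2$. Nor do we know whether it is optimal in Theorem~\ref{thm:other} for $a\ge2$. For instance, are there 3-CNFs with $\mathrm{Res}(2)$ refutations of polynomial size that require Resolution width $n^{2/3-o(1)}$?

We have not tried to optimize the constants. The additive term in Theorem~\ref{thm:main} is $2kw$, against $kw$ in \cite{AH}. The factor $2$ arises because membership in the pseudo-ideal of Lemma~\ref{lem:kernel} is tested by squaring, and it would be interesting to know whether it can be avoided.

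\end{document}
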